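\documentclass[11pt]{article}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}
\title{Stability and instability of Ricci-flat metrics\\ in a fixed gauge}
\author{Claude}
\date{Autonomous unpublished manuscript}
\providecommand{\abs}[1]{\lvert #1\rvert}
\providecommand{\norm}[1]{\lVert #1\rVert}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\divop}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Rm}{Rm}
\DeclareMathOperator{\Rc}{Rc}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\hg}{\hat{g}}
\newcommand{\Lie}{\mathcal{L}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\dt}{\partial_t}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
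\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\numberwithin{equation}{section}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the Haslhofer--M\"uller theorems on dynamical stability and instability of Ricci-flat metrics. It rests on a strict Lyapunov function for the Ricci--DeTurck flow, and needs neither a slice theorem nor a change of gauge.
\end{abstract}

\section{Introduction}

Throughout, $(M,\hg)$ is a closed connected Ricci-flat manifold. The metric $\hg$ is stationary under the Ricci flow $\dt g=-2\Rc_g$, and it is a critical point, with value zero, of Perelman's functional \cite{Per}
\begin{equation}\label{lambda}
\lambda(g)=\inf\Big\{\int_M\big(R_g+\abs{df}_g^2\big)e^{-f}dV_g\;:\;\int_Me^{-f}dV_g=1\Big\}.
\end{equation}
The behavior of the flow near $\hg$ was studied by Guenther--Isenberg--Knopf \cite{GIK}, and then by Sesum \cite{Ses} and Haslhofer \cite{Has} under the assumption that the infinitesimal Ricci-flat deformations of $\hg$ are integrable. Haslhofer and M\"uller \cite{HM} showed, with no such assumption, that stability is decided by whether $\hg$ locally maximizes $\lambda$. The purpose of this note is to give a simpler proof of their two theorems.

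We work only with the Ricci--DeTurck flow \cite{DeT,Shi} with background $\hg$,
\begin{equation}\label{RDT}
\dt g=Q(g):=-2\Rc_g+\Lie_{W(g)}g,\qquad W(g)^p:=g^{ij}\big(\Gamma(g)_{ij}^p-\Gamma(\hg)_{ij}^p\big).
\end{equation}
If $g(t)$ solves \eqref{RDT} and the diffeomorphisms $\psi_t$ are generated by $-W(g(t))$ with $\psi_0=\id$, then $\psi_t^*g(t)$ is a Ricci flow. Fix $k\geq2$ and $\alpha\in(0,1)$. We call $\hg$ a local maximizer of $\lambda$ if $\lambda\leq0$ on some $C^{k,\alpha}$-neighborhood of $\hg$.

\begin{thm}[Dynamical stability]\label{thm.stability}
Suppose that $\hg$ is a local maximizer of $\lambda$. Then each $C^{k,\alpha}$-neighborhood $\U$ of $\hg$ contains a $C^{k,\alpha}$-neighborhood $\V$ of $\hg$ such that, for all $g_0\in\V$, the solution of \eqref{RDT} with $g(0)=g_0$ exists for all $t\geq0$, remains in $\U$, and converges smoothly to a Ricci-flat metric $g_\infty\in\U$. In particular, the Ricci flow of $g_0$ exists for all $t\geq 0$ and converges to $g_\infty$ modulo diffeomorphisms.
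\end{thm}

\begin{thm}[Dynamical instability]\label{thm.instability}
Suppose that $\hg$ is not a local maximizer of $\lambda$. Then \eqref{RDT} has a solution $\{g(t)\}_{t\leq0}$ with $\lambda(g(0))>0$ that converges smoothly to $\hg$ as $t\to-\infty$. In particular, a nontrivial ancient Ricci flow converges to $\hg$ modulo diffeomorphisms as $t\to-\infty$.
\end{thm}

The final sentences of these statements are the theorems of \cite{HM}. The difficulty in proving them is that there are two natural gauges. The gradient flow of $\lambda$ is suited to {\L}ojasiewicz's argument but is only weakly parabolic. The flow \eqref{RDT} is strictly parabolic, but it also moves along the orbits of the diffeomorphism group, and $\lambda$ does not see this motion. Our observation is that a penalty term does see it. We set
\begin{equation}\label{defF}
F(g):=\lambda(g)-a\norm{W(g)}^2,
\end{equation}
where $\norm{\cdot}$ is the $L^2$-norm of $\hg$ and $a>0$ is small.

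\begin{thm}[{\L}ojasiewicz--Simon inequality in DeTurck gauge]\label{thm.LS}
There are $a,c>0$ and $\theta\in(0,\frac12]$ such that every metric $g$ sufficiently $C^{k,\alpha}$-close to $\hg$ satisfies
\begin{align}
DF(g)[Q(g)]&\geq c\big(\norm{Q(g)}^2+\norm{\Rc_g}^2\big),\label{mono}\\
\norm{Q(g)}&\geq c\,\abs{F(g)}^{1-\theta}.\label{LS}
\end{align}
\end{thm}

Inequality \eqref{mono} comes from integration by parts. Since $Q$ is elliptic on the space of all metrics, \eqref{LS} reduces directly to finite dimensions. Together they bound the $L^2$-length of solutions of \eqref{RDT}, and since \eqref{RDT} is smoothing, no stronger norm has to be estimated.

By comparison, \cite{HM} obtains an inequality for $\lambda$ from the Ebin--Palais slice theorem and an abstract theorem of Colding--Minicozzi \cite{CM}, whose hypotheses require the second variation of $\lambda$ and Lipschitz estimates for its gradient in two norms. It then runs \eqref{RDT} up to time one, switches to the gradient flow of $\lambda$, and bounds the $C^{k,\alpha}$-length of that flow by interpolation, using higher derivative estimates for the curvature and for the minimizer in \eqref{lambda}. Related schemes are used in \cite{SW,Kro1,Kro2}. Of these steps we keep the short-time theory of \eqref{RDT} and Simon's reduction \cite{Sim}, which underlies \cite{CM} and is carried out in full below. Apart from standard elliptic and parabolic theory, we quote only Perelman's first variation formula and the finite-dimensional {\L}ojasiewicz inequality.

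Several ideas are borrowed. Perturbing a degenerate Lyapunov function before applying {\L}ojasiewicz's argument is a device of Haraux--Jendoubi \cite{HJ} for damped second order equations, see also \cite{CHJ}. Combining finite $L^2$-length with compactness follows Jendoubi \cite{Jen}. The estimate \eqref{trans} below is Haslhofer's transversality estimate \cite[Thm.~C]{Has}, proved there in the integrable case; for related estimates on ALE spaces see Deruelle--Ozuch \cite{DO}. The ancient flow is found as a limit of escaping flows, as in \cite{Has,HM}. Finally, Stolarski--Waldron \cite{StW} recently gave a simple proof of Sesum's theorem which also uses \eqref{RDT} with a fixed background. It relies on a property of $Q$ that is equivalent to integrability.

\section{The {\L}ojasiewicz--Simon inequality in DeTurck gauge}

Norms, $\nabla$, $\Delta$ and the $L^2$-product $(\cdot,\cdot)$ refer to $\hg$ unless another metric is indicated. Let $\B_r$ be the set of smooth metrics with $\norm{g-\hg}_{C^{k,\alpha}}\leq r$. The radius $r$ is small and will be decreased finitely many times. The constants $c,C>0$ depend only on $(M,\hg)$, $k$ and $\alpha$.

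\begin{proof}[Proof of Theorem \ref{thm.LS}]
For $g\in\B_r$ let $f$ be the minimizer in \eqref{lambda}, and write $S=\Rc_g+\Hess_gf$, $W=W(g)$, $Q=Q(g)$.

\medskip
(1) \emph{The functional $\lambda$.} As in \cite{SW,Kro1}, we apply the analytic implicit function theorem to the equations
\begin{equation}\label{EL}
2\Delta_gf-\abs{df}_g^2+R_g-\lambda=0,\qquad\int_Me^{-f}dV_g=1.
\end{equation}
At $g=\hg$ they are solved by $\lambda=0$ and a constant $f$. Their linearization there in $(f,\lambda)$ is $(u,\mu)\mapsto(2\Delta u-\mu,-\int ue^{-f}dV_{\hg})$, an isomorphism $C^{k,\alpha}\times\RR\to C^{k-2,\alpha}\times\RR$. For any solution, $e^{-f/2}$ is a positive eigenfunction of $-4\Delta_g+R_g$ and hence its ground state, so $f$ is the minimizer and $\lambda=\lambda(g)$. Thus $f$, $\lambda$ and $F$ are analytic in $g\in C^{k,\alpha}$ near $\hg$, and $\abs{\nabla f}\leq Cr$.

Perelman's first variation formula \cite[Sec.~1--2]{Per} reads
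\begin{equation}\label{var}
D\lambda(g)[h]=-\int_M\langle S,h\rangle_g\,e^{-f}dV_g.
\end{equation}
Now $Q+2S$ is a Lie derivative of $g$, and $\lambda$ is diffeomorphism invariant. Therefore
\begin{equation}\label{lambdamono}
D\lambda(g)[Q]=2\int_M\abs{S}_g^2\,e^{-f}dV_g\geq c\norm{S}^2.
\end{equation}

(2) \emph{$S$ controls the Ricci tensor.} By \eqref{EL} we have $\Delta_gf-\lambda=\abs{df}_g^2-\tr_gS$, so that $\abs{\Delta f-\lambda}\leq C\abs{S}+Cr(\abs{\nabla f}+\abs{\nabla^2f})$. Since $\Delta f$ is orthogonal to the constants,
\[
c\norm{\nabla f}_{H^1}\leq\norm{\Delta f}\leq\norm{\Delta f-\lambda}\leq C\norm{S}+Cr\norm{\nabla f}_{H^1}.
\]
Absorbing the last term gives $\norm{\Hess_gf}\leq C\norm{S}$, and hence
\begin{equation}\label{trans}
\norm{\Rc_g}\leq C\norm{S}.
\end{equation}

(3) \emph{The penalty term.} We first note that
\begin{equation}\label{poincare}
\norm{W}\leq C\norm{\nabla W}.
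\end{equation}
Indeed, let $Z$ be the $L^2$-projection of $W$ onto the $\hg$-parallel vector fields, so that $\norm{W-Z}\leq C\norm{\nabla W}$ by the Poincar\'e inequality. The one-form $\omega=\hg(Z,\cdot)$ is $\hg$-parallel, so $\divop_g\omega=-\omega(W)$ by the definition of $W$. Hence $\int\omega(W)\,dV_g=0$, and $\norm{Z}^2=\int\omega(W)(dV_{\hg}-dV_g)\leq Cr\norm{Z}\norm{W}$. This gives \eqref{poincare}.

We have $W^p=g^{pq}g^{ij}(\nabla_ig_{jq}-\frac12\nabla_qg_{ij})$. So the formal adjoint $A_g$ of the linearization $DW(g)$ is a first order operator whose coefficients are smooth functions of $g$ and $\nabla g$. The same is true of $Y\mapsto\Lie_Yg$. At $\hg$ we have $DW(\hg)[h]=\divop h-\frac12\nabla\tr h$, and thus $DW(\hg)[\Lie_Y\hg]=\Delta Y$ because $\hg$ is Ricci-flat. With \eqref{poincare} it follows that
\[
(\Lie_Wg,A_gW)\leq(\Lie_W\hg,A_{\hg}W)+Cr\norm{W}_{H^1}^2=-\norm{\nabla W}^2+Cr\norm{W}_{H^1}^2\leq-c\norm{W}_{H^1}^2.
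\]
Since $DF(g)[h]=D\lambda(g)[h]-2a(h,A_gW)$, this combines with \eqref{lambdamono} and \eqref{trans} to give
\[
DF(g)[Q]\geq c\norm{S}^2-Ca\norm{S}\norm{W}_{H^1}+ca\norm{W}_{H^1}^2.
\]
Fix $a>0$ so small that this quadratic form is positive definite. In terms of $m:=\norm{S}+\norm{W}_{H^1}$ we then have, using also \eqref{trans} and \eqref{var},
\[
DF(g)[Q]\geq cm^2,\qquad\norm{Q}+\norm{\Rc_g}\leq Cm,\qquad\abs{DF(g)[h]}\leq Cm\norm{h}.
\]
The first two inequalities prove \eqref{mono}. The first and third, with $h=Q$, give $m\leq C\norm{Q}$, and therefore
\begin{equation}\label{DF}
\abs{DF(g)[h]}\leq C\norm{Q(g)}\norm{h}\qquad\text{for all }g\in\B_r,\ h\in C^{k,\alpha}.
\end{equation}

(4) \emph{Reduction to finite dimensions.} This is Simon's argument \cite{Sim}, with $Q$ in the role of the gradient. Recall from \cite[Lem.~2.1]{Shi} that $Q(g)$ equals $g^{ij}\nabla_i\nabla_jg$ plus a polynomial in $g$, $g^{-1}$ and $\nabla g$, and that its linearization at $\hg$ is the self-adjoint elliptic operator $L=\Delta+2\Rm_{\hg}$. Let $\Pi$ be the $L^2$-projection onto the finite-dimensional space $\ker L$, and put
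\[
N(g):=Q(g)+\Pi(g-\hg).
\]
Then $DN(\hg)=L+\Pi$ is an isomorphism $C^{k,\alpha}\to C^{k-2,\alpha}$, so $N$ has an analytic local inverse $\Psi$ with $\Psi(0)=\hg$. Moreover, $L+\Pi$ is an isomorphism $H^2\to L^2$, and $\norm{DQ(g)[h]-Lh}\leq Cr\norm{h}_{H^2}$ on $\B_r$. Integrating along segments, we find
\begin{equation}\label{lip}
c\norm{Q(g_1)-Q(g_2)}\leq\norm{g_1-g_2}_{H^2}\leq C\norm{N(g_1)-N(g_2)}\qquad\text{for }g_1,g_2\in\B_r.
\end{equation}

For $g$ close enough to $\hg$, let $x=\Pi(g-\hg)$ and $g'=\Psi(x)$. Since $Q(g')\in\ker L$, the metric $g'$ is smooth by elliptic regularity, and it lies in $\B_r$. As $N(g)-N(g')=Q(g)$, \eqref{lip} shows first that $\norm{g-g'}_{H^2}\leq C\norm{Q(g)}$, and then that $\norm{Q(\cdot)}\leq C\norm{Q(g)}$ on the whole segment from $g$ to $g'$. Consider the analytic function $u=F\circ\Psi$ near $0\in\ker L$. By \eqref{DF} and the chain rule,
\[
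\abs{F(g)-u(x)}\leq C\norm{Q(g)}^2,\qquad\abs{du(x)}\leq C\norm{Q(g')}\leq C\norm{Q(g)}.
\]
{\L}ojasiewicz's inequality \cite{Loj} states that a real analytic function $u$ near $0\in\RR^d$ with $u(0)=0$ satisfies $\abs{u}^{1-\theta}\leq C\abs{du}$ near $0$, for some $C$ and $\theta\in(0,\frac12]$. Hence
\[
\abs{F(g)}^{1-\theta}\leq\abs{u(x)}^{1-\theta}+C\norm{Q(g)}^{2-2\theta}\leq C\norm{Q(g)}.\qedhere
\]
\end{proof}

\section{Dynamical stability and instability}

We use two standard short-time properties of the strictly parabolic equation \eqref{RDT}.
\begin{itemize}
\item[(P1)] For all $\eps>0$ and $T<\infty$ there is a $\delta>0$ such that the solution starting at any metric in $\B_\delta$ exists and stays in $\B_\eps$ on $[0,T]$.
\item[(P2)] For small $r$, the solutions with $g(0)\in\B_r$ exist on $[0,1]$, and the metrics $g(1)$ lie in a set $\K$ that is compact in $C^\infty$.
\end{itemize}
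The first is the inverse function theorem for $g\mapsto(\dt g-Q(g),g(0))$ on the parabolic H\"older space $C^{k+\alpha,(k+\alpha)/2}(M\times[0,T])$, at the constant solution $\hg$. The second then follows from interior Schauder estimates; see \cite{LSU} for the linear theory.

Fix $r$ such that (P2) holds, and such that on $\B_r$ the function $F$ is bounded and \eqref{mono}, \eqref{LS} and \eqref{lambdamono} hold. By (P2), as long as a solution stays in $\B_r$ it can be continued, and it lies in $\K$ from time $1$ on. By compactness, \emph{the $L^2$-topology and the $C^\infty$-topology agree on $\K$}. Note that $\hg\in\K$. Finally, set $\Phi:=\sgn(F)\abs{F}^\theta$. This function is continuous and bounded on $\B_r$, and $\Phi(\hg)=0$.

\begin{lemma}[Length estimate]\label{lem.length}
If a solution of \eqref{RDT} lies in $\B_r$ during $[s,t]$, then
\begin{equation}\label{length}
\norm{g(t)-g(s)}\leq\int_s^t\norm{Q(g(\tau))}\,d\tau\leq C\big(\Phi(g(t))-\Phi(g(s))\big).
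\end{equation}
If it lies in $\B_r$ for all $t\geq0$, then it converges smoothly to a Ricci-flat metric.
\end{lemma}

\begin{proof}
At times when $F\neq0$, Theorem \ref{thm.LS} gives
\[
\tfrac{d}{dt}\Phi=\theta\abs{F}^{\theta-1}DF[Q]\geq c\abs{F}^{\theta-1}\norm{Q}^2\geq c\norm{Q}.
\]
By \eqref{mono}, $F$ is nondecreasing, so the times with $F=0$ form an interval, and $Q=0$ in its interior. This proves \eqref{length}. If the solution stays in $\B_r$ forever, then $\int_0^\infty\norm{Q}\,dt<\infty$. So $g(t)$ converges in $L^2$, hence smoothly, to some $g_\infty\in\K\cap\B_r$ with $Q(g_\infty)=0$. By \eqref{mono}, $g_\infty$ is Ricci-flat.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.stability}]
Take $\eps\leq r$ with $\B_\eps\subset\U$ and $\lambda\leq0$ on $\B_\eps$. Since $F\leq\lambda$, also $\Phi\leq0$ on $\B_\eps$. Take $\eta>0$ such that every $g\in\K$ with $\norm{g-\hg}\leq\eta$ lies in $\B_{\eps/2}$. By (P1) there is a $\delta>0$ such that solutions starting in $\V:=\B_\delta$ stay in $\B_{\eps/2}$ on $[0,1]$ and satisfy
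\[
\norm{g(1)-\hg}+C\abs{\Phi(g(1))}\leq\eta,
\]
with $C$ as in \eqref{length}. Suppose that such a solution reaches $\norm{g(T)-\hg}_{C^{k,\alpha}}=\eps$ at a first time $T$. Then $T>1$ and $g(T)\in\K$, and \eqref{length} on $[1,T]$ gives $\norm{g(T)-\hg}\leq\eta$. Thus $g(T)\in\B_{\eps/2}$, a contradiction. So the solution exists and stays in $\B_\eps$ for all time. By Lemma \ref{lem.length} it converges smoothly to a Ricci-flat metric in $\B_\eps$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.instability}]
By assumption there are solutions $g_i(t)$ of \eqref{RDT} with $g_i(0)\to\hg$ in $C^{k,\alpha}$ and $\lambda(g_i(0))>0$. None of them stays in $\B_r$ forever: by Lemma \ref{lem.length} we would have $\lambda(g_i(t))\to0$, contradicting the monotonicity \eqref{lambdamono}. So for large $i$ there is a first time $t_i$ with $\norm{g_i(t_i)-\hg}_{C^{k,\alpha}}=r$. By (P1), $t_i\to\infty$ and $g_i(1)\to\hg$ in $C^{k,\alpha}$.

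For $t\in[1-t_i,0]$ the metrics $g_i(t_i+t)$ lie in $\K\cap\B_r$, and \eqref{RDT} bounds their time derivatives. By Arzel\`a--Ascoli, a subsequence converges smoothly on compact time intervals to a solution $\{g(t)\}_{t\leq0}$ in $\K\cap\B_r$ with $\norm{g(0)-\hg}_{C^{k,\alpha}}=r$. Applying \eqref{length} to $g_i$ on $[1,t_i+t]$ and letting $i\to\infty$ gives
\begin{equation}\label{ancient}
\norm{g(t)-\hg}\leq C\,\Phi(g(t))\qquad\text{for all }t\leq0.
\end{equation}
At $t=0$ this shows that $\lambda(g(0))\geq F(g(0))>0$. Next, \eqref{LS} and \eqref{length} give $\int_{-\infty}^0\abs{F(g(t))}^{1-\theta}dt<\infty$. Since $F(g(t))$ is monotone, it tends to $0$ as $t\to-\infty$. By \eqref{ancient}, $g(t)\to\hg$ in $L^2$, and hence smoothly.
\end{proof}

\begin{rem}
Initial metrics that are merely $C^{k,\alpha}$ may be allowed in both proofs. Properties (P1) and (P2) hold for them, the solutions are smooth for $t>0$ and continuous in $C^2$ at $t=0$, and $\lambda$ is continuous in $C^2$.
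\end{rem}

\begin{rem}
We have not used the gauge invariant inequality $\norm{S}_{L^2(e^{-f}dV_g)}\geq\abs{\lambda(g)}^{1-\theta}$, which is the main tool of \cite{HM}. It can be recovered from Theorem \ref{thm.LS} with $k=2$ as follows. If $W(g)=0$, then $F(g)=\lambda(g)$ and $Q(g)=-2\Rc_g$, so \eqref{LS} and \eqref{trans} give the inequality up to a constant. The constant is removed by halving $\theta$ and shrinking the neighborhood.

For general $g$ near $\hg$ and a small vector field $Y\in C^{3,\alpha}$, consider the diffeomorphism $\varphi=\exp^{\hg}Y:(M,g)\to(M,\hg)$. Let $Z(g,Y)\in C^{1,\alpha}$ be its tension field, parallel transported back along the geodesics $s\mapsto\exp^{\hg}(sY)$. Since $D_YZ(\hg,0)=\Delta$, the implicit function theorem gives $Y=Y(g)$, tending to $0$ as $g\to\hg$ in $C^{2,\alpha}$, for which $Z$ is $\hg$-parallel. With $\omega=\hg(Z,\cdot)$ we then have $\divop_g(\varphi^*\omega)=\abs{Z}^2$, and integration gives $Z=0$. So $\varphi$ is harmonic, hence smooth, and $W(\varphi_*g)=0$. As $\varphi_*g-\hg=\varphi_*(g-\varphi^*\hg)$ is small in $C^{2,\alpha}$, the inequality holds for $\varphi_*g$, and therefore for $g$.
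\end{rem}

\end{document}
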